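\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{untheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sharp knotting bounds for random diagrams on an arbitrary shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman proved that a uniformly random knot diagram with $n$ crossings is unknotted with exponentially small probability. We strengthen this to a sharp inequality in which the shadow is arbitrary and only the crossing signs are random. If the factors of the shadow have Seifert genera $g_1,\dots,g_r$, then the unknot has probability at most $\prod_i 4^{-g_i}\binom{2g_i+1}{g_i}$, and equality is attained for every list of genera. Among all shadows of genus $g$, that of the $(2,2g+1)$ torus knot gives the most concentrated distribution of knot types up to mirror image. The proof rests on an exact quadratic Littlewood--Offord inequality.

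For uniformly random diagrams we deduce an explicit rate: every fixed knot type has probability at most $e^{-n/400}$ for large $n$. We also show that a knot with $\nu$ prime summands is more likely than the unknot by a factor of order at least $n^{\nu}$.
\end{abstract}

\maketitle

\section{Introduction}

Frisch, Wasserman and Delbr\"uck predicted that a long random closed curve is almost always knotted. Sumners and Whittington~\cite{SW} confirmed this for lattice polygons. Chapman~\cite{Ch17} confirmed it for the \emph{random diagram model} of~\cite{CCM}, in which all knot diagrams with $n$ crossings are equally likely. He later showed that the exponential decay rate of the unknot exists, and raised the same question for other knot types~\cite{Ch18}. These arguments use pattern theorems. They rely on the randomness of the underlying curve, or \emph{shadow}, and leave the constants unspecified.

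Less is known when the shadow is given and only the crossings are chosen at random. Medina, Ram\'irez-Alfons\'in and Salazar~\cite{MRS} showed that every shadow with $n$ crossings carries at least $2^{\sqrt[3]{n}}$ unknot diagrams. Ducharme and Peters~\cite{DP} computed the probability of the unknot for several families. They conjectured that it is at most $3/4$ unless every diagram on the shadow is unknotted.

We determine the largest possible probability of the unknot in terms of the genera of the factors of the shadow. The conjecture of Ducharme and Peters is the simplest case. Since the bound is a product over factors, it gives exponential decay on every shadow with linearly many nontrivial factors. Averaging over shadows yields Chapman's theorem with a numerical rate.

The idea of proving knottedness through anticoncentration of the Casson invariant comes from work of Even-Zohar, Hass, Linial and Nowik~\cite{EHLN} on petal diagrams. This invariant is a quadratic polynomial in the crossing signs. Kwan and Sauermann~\cite{KS} bounded the point probabilities of quadratic polynomials optimally up to a constant factor; see~\cite{Gr} for higher degrees. The new ingredient here is an exact bound in terms of the rank modulo $2$, in the spirit of Erd\H{o}s's exact bound for linear forms~\cite{Er}.

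Section~\ref{sec:def} fixes terminology. Section~\ref{sec:main} states the main theorems and proves the one for arbitrary shadows. Section~\ref{sec:app} treats the random diagram model. We end with some numerical comparisons and the questions that remain open.

\section{Definitions}\label{sec:def}

\subsection{Knots, diagrams, and shadows}

We use the conventions of~\cite{Ch17}. A \emph{shadow} is a generic immersion of one circle in the oriented sphere, up to orientation-preserving homeomorphism. A \emph{diagram} is a shadow with a sign $\varepsilon_i=\pm1$ at each crossing $i$, namely the usual writhe sign. We write $|S|$ for the number of crossings. A \emph{rooting} is a choice of directed edge. It orients the curve, and we put a base point on the root edge. Cutting at the base point turns a rooted shadow into a long curve. The circle without crossings counts as a single rooted shadow, called \emph{trivial}.

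Knot types are oriented, and $0_1$ is the unknot. Let $\nu(K)$ be the number of prime summands of $K$. By Schubert's theorem, $\nu$ is additive under connected sum and vanishes only on $0_1$~\cite{Li}.

Two probability measures will be used. For a fixed shadow $S$, the signs are independent and uniform under $\Prb_S$. The measure $\Prb_n$ is uniform on rooted diagrams with $n$ crossings. If $k_n$ counts rooted shadows with $n$ crossings, there are $2^nk_n$ such diagrams, and
\begin{equation}\label{eq:mu}
\mu=\lim_{n\to\infty}k_n^{1/n}\quad\text{exists and satisfies}\quad \mu\le 12 .
\end{equation}
The limit exists by supermultiplicativity~\cite{Ch17}. The inequality follows from Tutte's count of rooted $4$-regular planar maps~\cite{Tu}.

\subsection{Interlacement and genus}

\begin{definition}
Two crossings $i,j$ are \emph{interlaced} if the curve visits them in the cyclic order $i,j,i,j$. This relation defines the \emph{interlacement graph}, whose adjacency matrix is the \emph{interlacement matrix}. If $S$ has $n$ crossings and $s$ Seifert circles, its \emph{genus} is $g(S)=(n-s+1)/2$.
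\end{definition}

Thus $g(S)$ is the genus of the surface that Seifert's algorithm produces from any diagram on $S$. The next fact is classical~\cite{CL}.

\begin{lemma}\label{lem:rank}
The interlacement matrix of $S$ has rank $2g(S)$ over $\F$.
\end{lemma}

\begin{proof}
Take a disk bounded by the parametrizing circle. For each crossing, attach an untwisted band at its two preimages. The boundary components of this orientable surface correspond to the Seifert circles. Its Euler characteristic is $1-n$, so its genus is $g(S)$. The cores of the bands, closed up by chords of the disk, form a basis of its first homology over $\F$. In this basis the intersection form is the interlacement matrix, and the rank of the intersection form is twice the genus.
\end{proof}

Let $T_g$ be the shadow of the closed two-strand braid with $2g+1$ crossings. It has two Seifert circles and genus $g$.

\subsection{Factors}

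\begin{definition}
A \emph{block} is a rooted shadow or diagram with at least one crossing and with connected interlacement graph.
\end{definition}

The following decomposition is standard in the enumeration of maps and curves; compare~\cite{Tu,JZ}.

\begin{lemma}\label{lem:block}
Every nontrivial rooted shadow is obtained in exactly one way from a block $B$ by splicing in a rooted shadow, possibly trivial, just after each of the $2|B|$ passages of $B$ through a crossing. The same holds for diagrams.
\end{lemma}

\begin{proof}
Let $C$ be the component of the interlacement graph containing the first crossing after the base point. The visits to $C$ cut the curve into $2|C|$ arcs. A crossing outside $C$ is interlaced with no member of $C$. Since $C$ is connected, both visits to that crossing lie on the same arc.

Hence each arc, shortened slightly at its ends, crosses only itself. The rest of the curve is connected and so lies in one face of the arc. The arc is therefore a long curve in a disk whose interior misses the rest of the curve. Replacing the arcs in turn by simple arcs in these disks gives a block with crossing set $C$. Conversely, in any presentation of the stated kind the crossings of $B$ form the component $C$. This gives uniqueness.
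\end{proof}

Iterating the lemma breaks a shadow or diagram into blocks, which we call its \emph{factors}. Their crossing sets are the components of the interlacement graph. The knot type of a diagram is the connected sum of the knot types of its factors.

\section{Knotting theorems for arbitrary shadows}\label{sec:main}

\subsection{The Frisch--Wasserman--Delbr\"uck conjecture}

Our starting point is the main result of~\cite{Ch17}.

\begin{untheorem}[Chapman]
There is a constant $d<1$ such that $\Prb_n(0_1)<d^n$ for all large $n$.
\end{untheorem}

For integers $g,k\ge0$, put
\[
b(g,k)=\sum_{j=0}^{k-1}\binom{2g+1}{g-j},
\qquad
\beta(g)=\frac{b(g,1)}{4^{g}}=\frac1{4^{g}}\binom{2g+1}{g},
\]
where a binomial coefficient with negative lower index is zero. The sequence $\beta(g)$ begins $1,\frac34,\frac58,\frac{35}{64}$. It decreases and is asymptotic to $2/\sqrt{\pi g}$. Our main theorem makes no assumption on the shadow.

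\begin{theorem}\label{thm:main}
Let $S$ be a shadow of genus $g$ whose factors have genera $g_1,\dots,g_r$.
\begin{enumerate}
\item The probability of the unknot satisfies
\[
\Prb_S(0_1)\le\prod_{i=1}^r\beta(g_i).
\]
Equality holds when $S$ is a connected sum of $T_{g_1},\dots,T_{g_r}$.
\item For any $k$ knot types, the probability under $\Prb_S$ of obtaining one of them, or a mirror image of one of them, is at most $4^{-g}\,b(g,k)$. Equality holds for $S=T_g$ and the $(2,2j+1)$ torus knots with $0\le j<k$.
\end{enumerate}
\end{theorem}

If $g(S)=0$, every diagram on $S$ is unknotted. Otherwise the theorem gives $\Prb_S(0_1)\le3/4$, as conjectured in~\cite{DP}. In the random diagram model we obtain the following.

\begin{theorem}\label{thm:rate}
For every knot type $K$ and all sufficiently large $n$,
\[
\Prb_n(K)\le e^{-n/400}.
\]
For every $0<\theta<1$ and all sufficiently large $n$,
\[
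\Prb_n\Bigl(\nu\le\frac{\theta n}{400}\Bigr)\le
\exp\Bigl(-(1-\theta+\theta\log\theta)\frac{n}{400}\Bigr).
\]
Both bounds also hold for uniformly random unrooted diagrams.
\end{theorem}

Each prime summand is expected to multiply the probability of a knot type by a factor of order $n$; see the discussion of the numerical data in~\cite{Ch17}. We prove the lower half of this prediction. In particular, the unknot is asymptotically the rarest knot type.

\begin{theorem}\label{thm:rare}
For any knot types $K$ and $J$ there is $c>0$ such that, for all sufficiently large $n$,
\[
\Prb_n(K\#J)\ge c\,n^{\nu(J)}\,\Prb_n(K).
\]
\end{theorem}

\subsection{A quadratic Littlewood--Offord inequality}

Theorem~\ref{thm:main} will follow from a statement about polynomials.

\begin{theorem}\label{thm:LO}
Let
\[
q(x)=\sum_{a<b}w_{ab}x_ax_b+\ell(x),
\]
where the $w_{ab}$ are integers and $\ell$ is a real affine function. Put $w_{ba}=w_{ab}$ and $w_{aa}=0$, and suppose that the matrix $(w_{ab})$ has rank $2g$ over $\F$. If $x$ is uniform on $\{0,1\}^n$ and $Z$ is a set of $k$ real numbers, then
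\[
\Prb\bigl(q(x)\in Z\bigr)\le4^{-g}\,b(g,k).
\]
\end{theorem}

We bound the size of a set by the dimension of a graded algebra, as in Smolensky's use of Hilbert functions~\cite{Sm}. We then estimate that dimension after reducing modulo $2$, where arbitrary linear changes of variables become available. The quotients that arise are familiar from symplectic standard monomial theory~\cite{DC}, but we give a direct argument.

For $\Lambda=\Z$, $\R$ or $\F$, let
\[
R_\Lambda=\Lambda[x_1,\dots,x_{2g}]/(x_1^2,\dots,x_{2g}^2).
\]

\begin{lemma}\label{lem:std}
Name the generators of $R_{\F}$ as $u_1,v_1,\dots,u_g,v_g$. Let $e_j$ be the $j$th elementary symmetric function of $u_1v_1,\dots,u_gv_g$, and let $I_k$ be the ideal generated by all $e_j$ with $j\ge k$. Then $\dim R_{\F}/I_k\le b(g,k)$.
\end{lemma}

\begin{proof}
Call this dimension $d(g,k)$. We have $d(g,0)=0=b(g,0)$, and $d(0,k)=1=b(0,k)$ for $k\ge1$.

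Now let $g,k\ge1$, and write $u=u_g$ and $v=v_g$. Let $R'$ be the subalgebra generated by the first $g-1$ pairs, with corresponding elements $e'_j$. Then
\[
R_{\F}=R'\oplus uR'\oplus vR'\oplus uvR',
\qquad
e_j=e'_j+uv\,e'_{j-1}.
\]
Using $u^2=v^2=0$, we find
\begin{align*}
e'_j=e_j-uv\,e_{j-1}&\in I_k &&\text{for } j\ge k+1,\\
ue'_j=ue_j\in I_k,\qquad ve'_j=ve_j&\in I_k &&\text{for } j\ge k,\\
uv\,e'_j=e_{j+1}-e'_{j+1}&\in I_k+R' &&\text{for } j\ge k-1.
\end{align*}
By the first line, the image of $R'$ in $R_{\F}/I_k$ has dimension at most $d(g-1,k+1)$. By the second, the images of $uR'$ and $vR'$ each have dimension at most $d(g-1,k)$. Since $I_k+R'$ is an $R'$-module, the third line shows that the image of $uvR'$ in $R_{\F}/(I_k+R')$ has dimension at most $d(g-1,k-1)$. Therefore
\begin{equation}\label{eq:rec}
d(g,k)\le d(g-1,k+1)+2d(g-1,k)+d(g-1,k-1).
\end{equation}

On the other hand, sum the identity
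\[
\binom{2g+1}{g-j}=\binom{2g-1}{g-j-2}+2\binom{2g-1}{g-j-1}+\binom{2g-1}{g-j}
\]
over $0\le j<k$. The three terms on the right contribute
\[
b(g-1,k+1)-\binom{2g-1}{g-1},\qquad 2b(g-1,k),\qquad b(g-1,k-1)+\binom{2g-1}{g}.
\]
The two binomial coefficients cancel. So $b$ satisfies~\eqref{eq:rec} with equality, and the lemma follows by induction on $g$.
\end{proof}

\begin{lemma}\label{lem:lef}
Let $\omega=\sum_{a<b}w_{ab}x_ax_b\in R_\Z$, where the $2g\times2g$ matrix $(w_{ab})$ is nonsingular modulo $2$. Then $\dim R_\R/(\omega^k)\le b(g,k)$.
\end{lemma}

\begin{proof}
Let $\omega_j\in R_\Z$ be the $j$th elementary symmetric function of the terms $w_{ab}x_ax_b$, $a<b$. Each term has square zero, so $\omega^j=j!\,\omega_j$. Consider the finitely generated abelian group
\[
M=R_\Z/(\omega_j:j\ge k).
\]
We have $M\otimes\R=R_\R/(\omega^k)$ and $\dim_\R(M\otimes\R)\le\dim_{\F}(M\otimes\F)$. It suffices to identify $M\otimes\F$ with the quotient in Lemma~\ref{lem:std}.

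Let $E$ be the exterior algebra over $\Z$ on $x_1,\dots,x_{2g}$, so that $E/2E=R_{\F}$. Modulo $2$, the matrix $(w_{ab})$ is alternating and nonsingular. Hence the linear forms over $\F$ have a basis $u_1,v_1,\dots,u_g,v_g$ with $\omega=\sum_su_sv_s$ in $R_{\F}$. This basis may serve as the generators in Lemma~\ref{lem:std}.

Lift these forms to integer linear forms $\tilde u_s,\tilde v_s\in E$, and write
\[
\tilde\omega=\sum_s\tilde u_s\wedge\tilde v_s=\sum_{a<b}\tilde w_{ab}\,x_a\wedge x_b .
\]
Then $\tilde w_{ab}\equiv w_{ab}\pmod2$. In each of the two sums, the terms commute and have square zero. So $\tilde\omega^j$ is $j!$ times the $j$th elementary symmetric function of either list of terms. As $E$ is torsion-free, these two symmetric functions are equal. Reducing modulo $2$ gives $\omega_j=e_j$ in $R_{\F}$ for every $j$. Thus $M\otimes\F=R_{\F}/I_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LO}]
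Choose $2g$ rows forming a basis of the row space of $(w_{ab})$ over $\F$. Because the matrix is symmetric, the principal submatrix on these indices is nonsingular. Conditioning on the other variables changes only the affine part of $q$. We may therefore assume $n=2g$.

Let $A=\{x\in\{0,1\}^{2g}:q(x)\in Z\}$, and let $\omega$ be the quadratic part of $q$. The polynomial $H=\prod_{z\in Z}(q-z)$ vanishes on $A$. For a square-free monomial $m$, reduce $mH$ to a multilinear polynomial using $x_a^2=x_a$. The result still vanishes on $A$. It has degree at most $\deg m+2k$, and its component of that degree is the product $m\omega^k$ computed in $R_\R$.

Choose a set $\mathcal B$ of square-free monomials that is a basis of $R_\R/(\omega^k)$. The ideal $(\omega^k)$ is homogeneous. So in $R_\R$, every square-free monomial of degree $t$ is a linear combination of members of $\mathcal B$ and products $m\omega^k$ with $\deg m=t-2k$. As a function on $A$, it is therefore a linear combination of members of $\mathcal B$ and monomials of degree less than $t$. By induction on $t$, the set $\mathcal B$ spans all real functions on $A$. Lemma~\ref{lem:lef} now gives $|A|\le|\mathcal B|\le b(g,k)$.
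\end{proof}

\subsection{The Casson invariant}

The Casson invariant $a_2$ is the coefficient of $z^2$ in the Conway polynomial. It is unchanged by taking mirror images. Suppose that the diagrams $D_+$ and $D_-$ differ only in the sign of crossing $i$, and that $D_0$ is the two-component link given by the oriented smoothing there. Then $a_2(D_+)-a_2(D_-)$ is the linking number of $D_0$~\cite{Li}. This gives a well-known formula; see~\cite{PV}.

\begin{lemma}\label{lem:casson}
For each shadow $S$ there is a constant $c(S)$ such that every diagram $D$ on $S$ satisfies
\[
a_2(D)=c(S)+\frac14\sum_{\{i,j\}\ \mathrm{interlaced}}\varepsilon_i\varepsilon_j .
\]
\end{lemma}

\begin{proof}
The crossings between the two components of $D_0$ are exactly those interlaced with $i$. Changing $\varepsilon_i$ from $-1$ to $1$ therefore increases both sides by half the sum of their signs.
\end{proof}

\begin{proposition}\label{prop:partial}
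Let $I$ be a set of crossings of a shadow, and suppose that the interlacement matrix restricted to $I$ has rank $2h$ over $\F$. Fix the signs outside $I$, and choose those in $I$ independently and uniformly. Then $a_2$ lies in a given set of $k$ values with probability at most $4^{-h}\,b(h,k)$.
\end{proposition}

\begin{proof}
Substitute $\varepsilon_i=2x_i-1$ for $i\in I$ in Lemma~\ref{lem:casson}. The coefficient of $x_ix_j$ is $1$ if $i$ and $j$ are interlaced and $0$ otherwise. Apply Theorem~\ref{thm:LO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any $k$ knot types and their mirror images have at most $k$ different Casson invariants. So the bound in (2) follows from Proposition~\ref{prop:partial} and Lemma~\ref{lem:rank}, with $I$ the set of all crossings.

A diagram on $T_g$ whose signs sum to $w$ represents the $(2,w)$ torus knot, and
\[
\Prb_{T_g}(|w|=2j+1)=4^{-g}\binom{2g+1}{g-j}.
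\]
This proves the equality in (2). In particular, $\Prb_{T_g}(0_1)=\beta(g)$.

For (1), a diagram is unknotted exactly when all its factors are. Distinct factors $S_1,\dots,S_r$ have independent signs, so $\Prb_S(0_1)=\prod_i\Prb_{S_i}(0_1)$. Apply (2) with $k=1$ to each factor. The equality case follows in the same way.
\end{proof}

The shadows $T_g$ also show that Theorem~\ref{thm:LO} is sharp for all $g$ and $k$.

\subsection{Other models of random knots}

We can decide which models with independent signs satisfy the Frisch--Wasserman--Delbr\"uck conjecture. This needs only Lemma~\ref{lem:casson} and two published results.

The \emph{trivializing number} $\tau(S)$ is the least number of signs that can be prescribed so that every completion is unknotted. Hanaki~\cite{Ha} proved that it equals the minimum size of a vertex cover of the interlacement graph. Kwan and Sauermann~\cite[Theorem 1.1]{KS} proved the following, with an absolute constant $C$. If a quadratic polynomial in independent uniform signs cannot be made constant by fixing $m-1$ of them, then it takes each value with probability at most $C/\sqrt m$.

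\begin{corollary}
Let $S_1,S_2,\dots$ be random shadows with arbitrary distributions, and give them independent uniform signs. The probability of the unknot tends to $0$ if and only if $\tau(S_n)\to\infty$ in probability.
\end{corollary}

\begin{proof}
By definition, $\Prb_S(0_1)\ge2^{-\tau(S)}$. If $\tau(S)\ge1$, then fixing $\tau(S)-1$ signs leaves some interlaced pair free, so $a_2$ remains nonconstant. Hence $\Prb_S(0_1)\le C/\sqrt{\tau(S)}$. Average these two bounds over $S_n$.
\end{proof}

Proposition~\ref{prop:partial} also applies to some models with dependent signs. In the \emph{Petaluma model}, a rose with $2n+1$ petals passes through its center along $2n+1$ segments, whose heights are a uniformly random permutation. A fixed knot type has probability $O(n^{-1/10})$ by~\cite{EHLN}. Combining the height swaps of that paper with our inequality improves this.

\begin{corollary}
In the Petaluma model with $2n+1$ petals, every knot type has probability at most $(\sqrt{8/\pi}+o(1))\,n^{-1/2}$, uniformly in the knot type.
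\end{corollary}

\begin{proof}
Perturb the center so that each pair of segments crosses once. For $1\le i\le n$, condition on the unordered pair of segments with heights $2i-1$ and $2i$. The $n$ crossings within these pairs then have independent uniform signs, and all other signs are fixed.

The $n$ free crossings form a uniformly random chord diagram. Let $s$ be the number of boundary components of the disk with bands attached along these chords. As in Lemma~\ref{lem:rank}, their interlacement matrix has rank $2h=n-s+1$. The Harer--Zagier formula~\cite{HZ} gives $\Ex\,2^s=2n+2$. By Markov's inequality, $h\ge n/2-\log_2(n+1)$ except with probability at most $1/(n+1)$. Now apply Proposition~\ref{prop:partial} with $k=1$, and use $\beta(h)\sim2/\sqrt{\pi h}$.
\end{proof}

\section{Applications to rooted knot diagrams}\label{sec:app}

\subsection{Counting diagrams by their factors}

A \emph{word of size $n$} is a sequence of $2n+1$ letters, each either a block diagram or a blank, with $n$ crossings in total. Its knot type is the connected sum of the knot types of its blocks.

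\begin{lemma}\label{lem:words}
Fix a multiset of block diagrams with $n$ crossings in total. The number of words of size $n$ with these blocks is $2n+1$ times the number of rooted diagrams with these factors.
\end{lemma}

\begin{proof}
Give each block diagram $B$ an indeterminate weight $z_B$, and put $\Psi(y)=1+\sum_Bz_By^{|B|}$. Let $F(x)$ count rooted diagrams by crossings, each weighted by the product of the weights of its factors. Lemma~\ref{lem:block} says that $F=\Psi(xF^2)$. Thus $U(t)=tF(t^2)$ satisfies $U=t\,\Psi(U^2)$, and Lagrange inversion gives
\[
[x^n]F(x)=\frac1{2n+1}\,[y^n]\,\Psi(y)^{2n+1}.
\]
Compare the coefficients of each monomial in the $z_B$.
\end{proof}

Let $N(y)$ be the generating function of block shadows with at least two crossings. There are two rooted shadows with one crossing. So taking $z_B=2^{-|B|}$ shows that $G(x)=\sum_nk_nx^n$ satisfies
\begin{equation}\label{eq:G}
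G=\Phi(xG^2),\qquad\text{where}\qquad\Phi(y)=1+2y+N(y).
\end{equation}
The trefoil shadow has $12$ directed edges and $6$ orientation-preserving symmetries, hence $2$ rootings. The figure-eight shadow has $16$ directed edges and $4$ such symmetries, hence $4$ rootings. Therefore
\begin{equation}\label{eq:N}
N(y)\ge2y^3+4y^4=2y^3(1+2y)\qquad\text{for }y\ge0 .
\end{equation}
The value of $\mu$ is unknown, but the next lemma supplies all that we need.

\begin{lemma}\label{lem:crit}
There is $y_*>0.136$ such that $\Phi(y_*)^2=\mu y_*$ and $N(y_*)>\Phi(y_*)/200$.
\end{lemma}

\begin{proof}
All coefficients in~\eqref{eq:G} are nonnegative, so the identity holds in $[0,\infty]$ for every $x\ge0$. For $0<x<1/\mu$, the value $G(x)$ is finite and at least $2xG(x)^2$, so $G(x)\le1/(2x)$. By monotone convergence, $G(1/\mu)$ is finite. Put $y_*=G(1/\mu)^2/\mu$. Then $\Phi(y_*)=G(1/\mu)$, which gives $\Phi(y_*)^2=\mu y_*$.

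Let $Q(y)=(1+2y)(1+2y^3)$. By~\eqref{eq:mu} and~\eqref{eq:N}, we have $Q(y_*)^2\le12y_*$. On $[0,0.136]$ we have $Q<1.3$ and $Q'<2.2$, so $Q(y)^2-12y$ decreases there. At the right endpoint,
\[
Q(0.136)^2>1.634>1.632=12\cdot0.136 .
\]
Hence $y_*>0.136$. Finally, $2(0.136)^3>1/199$, so~\eqref{eq:N} gives
\[
\frac{N(y_*)}{\Phi(y_*)}\ge\frac{2y_*^3}{1+2y_*^3}>\frac1{200}.\qedhere
\]
\end{proof}

\subsection{An explicit exponential rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Fix $0<\theta<1$. Summing over block diagrams, put
\[
\Phi_\theta(y)=1+\sum_B\theta^{\nu(B)}(y/2)^{|B|}.
\]
A block shadow with at least two crossings has an interlaced pair, so its genus is positive by Lemma~\ref{lem:rank}. By Theorem~\ref{thm:main}, at least a quarter of its diagrams are knotted. With Lemma~\ref{lem:crit}, this gives
\[
\Phi_\theta(y_*)\le\Phi(y_*)-\frac{1-\theta}{4}N(y_*)\le\Bigl(1-\frac{1-\theta}{800}\Bigr)\Phi(y_*).
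\]
By Lemma~\ref{lem:words} and the additivity of $\nu$,
\[
(2n+1)\,k_n\,\Ex_n\theta^{\nu}
=[y^n]\,\Phi_\theta(y)^{2n+1}
\le\frac{\Phi_\theta(y_*)^{2n+1}}{y_*^{\,n}}
\le\Phi(y_*)\,\mu^n\Bigl(1-\frac{1-\theta}{800}\Bigr)^{2n}.
\]
Since $k_n=\mu^ne^{o(n)}$, Markov's inequality gives, for every $a\ge0$,
\begin{equation}\label{eq:tail}
\Prb_n(\nu\le a)\le\theta^{-a}\Bigl(1-\frac{1-\theta}{800}\Bigr)^{2n}e^{o(n)} .
\end{equation}

For the first claim, take $a=\nu(K)$. Since $(1-1/800)^2<e^{-1/400}$, we can choose $\theta$ so small that $(1-(1-\theta)/800)^2<e^{-1/400}$. For the second claim, take $a=\theta n/400$ and use $(1-(1-\theta)/800)^2<e^{-(1-\theta)/400}$. In both cases the strict inequality absorbs the subexponential factors in~\eqref{eq:tail}.

An unrooted diagram has between $1$ and $4n$ rootings. Passing to unrooted diagrams therefore multiplies the right side of~\eqref{eq:tail} by at most $4n$, which is absorbed as well.
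\end{proof}

\begin{remark}
No exponential bound can hold uniformly in $K$. Let $\kappa_m=2^mk_m$ and $t=\lfloor n/m\rfloor$. Join end to end $t$ arbitrary diagrams with $m$ crossings and one fixed diagram with $n-tm$ crossings. This produces $\kappa_m^t$ distinct diagrams but at most $(t+1)^{\kappa_m}$ knot types. Letting first $n$ and then $m$ tend to infinity shows that $\max_K\Prb_n(K)=e^{-o(n)}$.
\end{remark}

\subsection{Comparing knot types}

Tying a small knot at one of linearly many places is a standard source of lower bounds for lattice polygons~\cite{SSW,Be}. Here we must first find such places in a typical diagram of a \emph{prescribed} knot type. The pattern theorems of~\cite{Ch17,Ch18} do not cover nontrivial types, so we use a numerical gap instead. Call the four one-crossing block diagrams \emph{kinks}.

\begin{lemma}\label{lem:kinks}
There is $\delta>0$ such that, for every knot type $K$, the proportion of words of size $n$ and type $K$ having at most $\delta n$ kinks tends to zero exponentially.
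\end{lemma}

\begin{proof}
Fix a diagram of $K$ with $a$ crossings. Fill the first $a$ positions of a word with its factors and blanks, and the other positions with $n-a$ kinks and blanks. This gives at least
\[
4^{n-a}\binom{2n+1-a}{n-a}=16^ne^{o(n)}
\]
words of size $n$ and type $K$.

Now give each kink an extra weight $\lambda\in(0,1)$. The number of all words of size $n$ with at most $\delta n$ kinks is then at most
\begin{equation}\label{eq:few}
\lambda^{-\delta n}\,(2/y_*)^{n}\,\bigl(\Phi(y_*)-2(1-\lambda)y_*\bigr)^{2n+1}.
\end{equation}
By Lemma~\ref{lem:crit} and~\eqref{eq:mu},
\[
\frac2{y_*}\bigl(\Phi(y_*)-2y_*\bigr)^2
=2\bigl(\sqrt\mu-2\sqrt{y_*}\bigr)^2
\le2\bigl(\sqrt{12}-2\sqrt{0.136}\bigr)^2<15 .
\]
Choosing first $\lambda$ and then $\delta$ small enough makes~\eqref{eq:few} at most $O(15^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
By induction on $\nu(J)$, we may assume that $J$ is prime. Some factor of any diagram of $J$ then has type $J$. Fix such a block $B$, and let $m=|B|$. Write $W_n(K)$ for the number of words of size $n$ and type $K$. By Lemma~\ref{lem:words}, it suffices to prove $W_n(K\#J)\ge cn\,W_n(K)$.

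By Lemma~\ref{lem:kinks}, for large $n$ at least half of the words of type $K$ have more than $\delta n$ kinks. In such a word choose $m$ kinks. Replace the first by $B$ and the others by blanks. The result has size $n$ and type $K\#J$.

To undo this operation, we must specify an occurrence of $B$, the other $m-1$ positions, and the $m$ original kinks. A word of type $K\#J$ contains at most $\nu(K)+1$ occurrences of $B$. Hence
\[
\frac12\binom{\lfloor\delta n\rfloor}{m}W_n(K)\le(\nu(K)+1)\,(2n+1)^{m-1}\,4^m\,W_n(K\#J),
\]
which is the required inequality.
\end{proof}

\section{Some numerical comparisons}

The table compares Theorem~\ref{thm:main}(1) with the probabilities computed by Ducharme and Peters~\cite{DP}. Each shadow is named after the knot whose standard diagram it underlies.

\begin{center}
\begin{tabular}{l|c|c|c}
Shadow & Genera of factors & $\Prb_S(0_1)$ & Bound\\ \hline
$3_1$, $4_1$ & $1$ & $0.7500$ & $0.7500$\\
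$5_2$ & $1$ & $0.6875$ & $0.7500$\\
$5_1$ & $2$ & $0.6250$ & $0.6250$\\
$6_2$ & $2$ & $0.5938$ & $0.6250$\\
$7_1$ & $3$ & $0.5469$ & $0.5469$\\
$8_{18}$ & $3$ & $0.3438$ & $0.5469$\\
$3_1\#5_1$ & $1,\,2$ & $0.4688$ & $0.4688$
\end{tabular}
\end{center}

The constant $1/400$ in Theorem~\ref{thm:rate} is not optimal, since its proof counts only the knotting in factors with three or four crossings. In the samples of~\cite{Ch17}, trefoils overtake unknots near $n=44$, which suggests considerably faster decay. Theorem~\ref{thm:rare} proves that such a crossover eventually occurs for every nontrivial knot.

\section{Conclusion}

Theorem~\ref{thm:main} gives the best possible bound on the probability of the unknot in terms of the genera of the factors of a shadow. It implies the exponential rarity of unknot diagrams with an explicit rate, and without a pattern theorem.

We have not proved three stronger statements. First, on a shadow with a single factor our bound is only polynomial. The shadows $T_g$ show that this cannot be avoided in general, but we expect exponential decay on all prime shadows without bigons. Second, we do not know whether $\Prb_S(0_1)\le\beta(\tau(S)/2)$ for every shadow, which would be the sharp bound in terms of the trivializing number. Third, the upper bound matching Theorem~\ref{thm:rare} remains open. So does the weaker assertion, discussed in~\cite{Ch18}, that every fixed knot type has the same exponential rate as the unknot.

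\end{document}
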